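# Optimal Bidirectional Teleportation by using an Arbitrary Pure State or a Noisy Maximally Entangled State

Claude

*Autonomous unpublished manuscript*

**Abstract**

A bidirectional teleportation protocol is given that works with any pure entangled state as the quantum channel. It is proved optimal among all protocols built from local operations and classical communication. The result is the exact trade-off between the fidelity from Alice to Bob, the fidelity from Bob to Alice and the joint fidelity, for inputs of any two dimensions. For instance, when two pure EPR states are exchanged through one pair of qutrits, the best fidelities form the arc $(3F_1-2)^2+(3F_2-2)^2=1$. The exact trade-off is also found for inputs of $n$ qubits each and any number of Bell pairs mixed with white noise. This gives the optimal fidelity of a noisy channel of two GHZ states, and it answers a question of Siddiqui and Wilde on isotropic channels.

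## 1 Introduction

Quantum teleportation [1] transfers an unknown state by means of shared entanglement, local operations and classical communication (LOCC). In 1994, Vaidman [2] considered bidirectional quantum teleportation (BQT), in which two users exchange their states. Many schemes for particular channels followed, including controlled ones [3].

In 2014, Hassanpour and Houshmand [4] showed that two users can exchange pure EPR states $\alpha_0|00\rangle+\alpha_1|11\rangle$ through two GHZ states. Such a state carries one qubit, so two Bell pairs are enough, as follows from the work of Sisodia et al. [5] in 2017. The remaining problem is what can be done with a weaker channel, for which the two directions compete.

In 2016, Kiktenko et al. [6] proposed schemes with a single Bell pair and computed the fidelity in each direction. In 2020, Siddiqui and Wilde [7] bounded the joint error of BQT by relaxing LOCC to operations that preserve the positivity of the partial transpose (PPT). In 2022, they asked whether LOCC attains their bound for all isotropic channels [8]. For a pure channel, the best joint entanglement fidelity follows from the results of Horodecki et al. [9] and Vidal et al. [10]. These optimality results concern a single number. They do not determine, in general, how the fidelity in one direction limits the fidelity in the other.

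In this work, that trade-off is determined for every pure channel (Theorem 1) and for maximally entangled channels with white noise, in a range of dimensions that includes all multi-qubit cases (Theorem 2).

Several ideas used in the proofs are known. Pure-state conversion was characterized by Nielsen [11], Jonathan and Plenio [12], and Gheorghiu and Griffiths [13]. Jevtic et al. [14] minimized the mutual information of a state with a given spectrum by reducing it to a diagonal state ordered by a Young tableau. Parts (ii) and (iii) of Lemma 2 adapt that reduction. In 2025, Costa Rico and Wolf [15] extended partial-trace inequalities to non-normal matrices through a majorization theorem, of which part (i) is a simple counterpart. In 2026, Fraser et al. [16] proved a sharp partial-trace inequality under a rank constraint. Here the whole Schmidt spectrum and the local dimensions are taken into account.

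Section 2 defines the channel and the fidelities. Section 3 describes the protocol, and Section 4 proves its optimality. Section 5 treats pure EPR states, and Section 6 treats white noise. Section 7 compares the results with earlier work, and Section 8 concludes.

## 2 Two entangled pairs as a quantum channel

Alice has an unknown state of dimension $d_1$, and Bob has one of dimension $d_2$. Put $N=d_1d_2$. They share a finite-dimensional state $\rho$, and classical communication is free. Let $F_1$ be the fidelity of Bob's output with Alice's input, $F_2$ the fidelity in the other direction, and $F_{12}$ the fidelity of the joint output. All three are averaged over independent, uniformly distributed pure inputs.

Pure EPR states are the case $d_1=d_2=2$. A controlled-not turns $\alpha_0|00\rangle+\alpha_1|11\rangle$ into $(\alpha_0|0\rangle+\alpha_1|1\rangle)|0\rangle$, and the receiver can undo this with a fresh qubit. Conversely, a receiver who holds two qubits may apply a controlled-not and discard the target, which lowers no fidelity.

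Let $\Phi_d$ be the projector on $d^{-1/2}\sum_i|ii\rangle$. Consider a state $\omega$ of two pairs $a_1b_1$ and $a_2b_2$, of local dimensions $d_1$ and $d_2$, where Alice holds $a_1a_2$. Define $q(\omega)=(q_1,q_2,q_{12})$ by

$$
q_1=d_1\operatorname{tr}\omega(\Phi_{d_1}\otimes I),\quad
q_2=d_2\operatorname{tr}\omega(I\otimes\Phi_{d_2}),\quad
q_{12}=N\operatorname{tr}\omega(\Phi_{d_1}\otimes\Phi_{d_2}).\tag{1}
$$

If each user feeds half of a locally prepared maximally entangled pair into a BQT protocol, the output is such a state, the Choi state of the protocol. We call its triple $q$ the triple of the protocol. The identity $\int\varphi^T\otimes\varphi\,d\varphi=(I+d\Phi_d)/(d(d+1))$ gives

$$
F_1=\frac{q_1+1}{d_1+1},\qquad F_2=\frac{q_2+1}{d_2+1},\qquad
F_{12}=\frac{q_{12}+q_1+q_2+1}{(d_1+1)(d_2+1)}.\tag{2}
$$

The joint entanglement fidelity is $q_{12}/N$. All four quantities increase with $q$.

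Inequalities between triples are meant componentwise. Let $\mathcal Q(\rho)$ be the set of non-negative triples that are at most the triple of some LOCC protocol using $\rho$. This set is convex, because the users can share a coin. For a set $S$ of triples, ${\downarrow}S$ denotes the non-negative triples that are at most some convex combination of points of $S$.

The next lemma is the two-pair form of the correspondence in [9, 17].

**Lemma 1.** *$\mathcal Q(\rho)={\downarrow}\{q(\omega):\omega\text{ can be obtained from }\rho\text{ by LOCC}\}$.*

*Proof.* The Choi state of a protocol is obtained from $\rho$ by LOCC. This gives one inclusion.

Conversely, let the users prepare $\omega$ and apply standard teleportation through each pair. Let $W_u$ be the generalized Pauli operators, which label the Bell basis. If a pair of local dimension $d$ is in Bell state $u$ and the sender's outcome is $m$, the corrected teleportation acts as $W_mW_uW_m^\dagger/d$. This is $W_u/d$ times a phase, and the phase is a character of $m$. Summing over $m$ therefore removes all cross terms between different $u$.

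The protocol thus applies the error $W_u\otimes W_v$ with probability equal to the weight of $\omega$ on the product of Bell states $u$ and $v$. Its Choi state has the same Bell weights as $\omega$, and so the same triple. ∎

The states needed for pure channels are described by non-negative $d_1\times d_2$ arrays $x$:

$$
|x\rangle=\sum_{i,j}\sqrt{x_{ij}}\;|ij\rangle_{a_1a_2}|ij\rangle_{b_1b_2}.\tag{3}
$$

We allow unnormalized states and extend Eq. (1) linearly. The triple of $|x\rangle$ is

$$
g(x)=\Big(\sum_j\Big(\sum_i\sqrt{x_{ij}}\Big)^2,\ \sum_i\Big(\sum_j\sqrt{x_{ij}}\Big)^2,\ \Big(\sum_{i,j}\sqrt{x_{ij}}\Big)^2\Big).\tag{4}
$$

Each component is a sum of geometric means of two entries of $x$. Hence $g(cx)=cg(x)$ for $c\ge0$, and the Cauchy–Schwarz inequality gives

$$
g(x)+g(x')\le g(x+x').\tag{5}
$$

## 3 Description of the proposed protocol

Suppose the channel is a pure state $\psi$. Its Schmidt coefficients $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of a reduced state, padded with zeros if necessary. For a non-increasing vector $y$, put $E_l(y)=\sum_{k\ge l}y_k$. A non-increasing probability vector $y$ *majorizes* $\lambda$, written $y\succ\lambda$, if $E_l(y)\le E_l(\lambda)$ for all $l$.

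A *tableau* $T$ numbers the cells of the $d_1\times d_2$ array by $1,\dots,N$ so that the numbers increase along each row and down each column. For $z\in\mathbb R_+^N$, let $Tz$ be the array with $z_k$ in the cell numbered $k$.

The users agree on one non-increasing vector $z_T\in\mathbb R_+^N$ for each tableau, possibly zero, such that

$$
y=\sum_Tz_T\ \text{ is a probability vector and }\ y\succ\lambda.\tag{6}
$$

We call such a family *admissible*. The protocol has four steps.

**Step 1.** The users convert $\psi$ into $\sum_k\sqrt{y_k}\,|kk\rangle$. By Nielsen's theorem [11], LOCC can do this with certainty when $y\succ\lambda$.

**Step 2.** Alice measures with the operators $\sum_{k:\,y_k>0}\sqrt{z_{T,k}/y_k}\,|k\rangle\langle k|$ and announces the outcome $T$. Both users rename level $k$ as $|ij\rangle$, where $(i,j)$ is the cell numbered $k$ in $T$. They now hold the unnormalized state $|Tz_T\rangle$.

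**Step 3.** Alice makes a Bell measurement on her input and $a_1$, and Bob makes one on his input and $b_2$. For EPR inputs, each sender first reduces the input to one qubit as in Section 2. The sender then applies a controlled-not from that qubit to the channel qubit, measures the channel qubit in the Z-basis, and measures the input qubit in the X-basis.

**Step 4.** The users exchange their results. Bob corrects $b_1$ and Alice corrects $a_2$ by Pauli operations, which Table I lists for qubits. For EPR inputs, each receiver ends with a controlled-not onto a fresh qubit $|0\rangle$.

TABLE I. THE SENDER'S RESULTS AND THE RECEIVER'S OPERATION

| Z-basis result | X-basis result | Operation |
|---|---|---|
| 0 | + | $I$ |
| 0 | − | $\sigma^z$ |
| 1 | + | $\sigma^x$ |
| 1 | − | $\sigma^z\sigma^x$ |

By the proof of Lemma 1, the triple of this protocol is $\sum_Tg(Tz_T)$.

As an example, let $d_1=d_2=2$ and let the channel be $\Phi_3$. For $0\le\theta\le\pi/2$, Steps 1 and 2 can produce

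$$
\tfrac1{\sqrt2}\big(|00\rangle|00\rangle+\cos\theta\,|10\rangle|10\rangle+\sin\theta\,|01\rangle|01\rangle\big)_{a_1a_2b_1b_2}.\tag{7}
$$

Eqs. (2) and (4) then give $F_1=(2+\cos\theta)/3$ and $F_2=(2+\sin\theta)/3$.

## 4 Optimality for every pure channel

A *separable operation* is a trace-preserving map with Kraus operators of the form $A_m\otimes B_m$. Every LOCC protocol, and every limit of such protocols, is a separable operation.

**Theorem 1.** *For every pure channel $\psi$ and all $d_1,d_2$,*

$$
\mathcal Q(\psi)={\downarrow}\Big\{\sum_Tg(Tz_T):(z_T)\text{ is admissible}\Big\}.\tag{8}
$$

*Separable operations do not enlarge this region.*

The main step is to replace an arbitrary state of the two pairs by states of the form (3), without lowering any component of the triple.

**Lemma 2.** *Let $\chi$ be a vector of the two pairs, and let $s\in\mathbb R_+^N$ be its non-increasing Schmidt coefficients between Alice and Bob. There are probabilities $\theta_T$ such that $q(\chi)\le\sum_T\theta_T\,g(Ts)$.*

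*Proof.* Write $\chi=\sum C_{ij,i'j'}|ij\rangle_{a_1a_2}|i'j'\rangle_{b_1b_2}$, and regard $C$ as an operator on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$. Its singular values are $\sqrt{s_k}$. With the Hilbert–Schmidt norm, Eq. (1) becomes

$$
q(\chi)=\nu(C):=\big(\|\operatorname{tr}_1C\|^2,\ \|\operatorname{tr}_2C\|^2,\ |\operatorname{tr}C|^2\big).\tag{9}
$$

(i) *Reduction to positive matrices.* Take a singular value decomposition $C=\sum_k\sqrt{s_k}\,u_kv_k^\dagger$. Put $P=\sum_k\sqrt{s_k}\,u_ku_k^\dagger$ and $P'=\sum_k\sqrt{s_k}\,v_kv_k^\dagger$. Let $\mathcal T$ be any one of $\operatorname{tr}_1$, $\operatorname{tr}_2$ and $\operatorname{tr}$. The two matrices

$$
Z_\pm=\begin{pmatrix}\mathcal T(P)&\pm\mathcal T(C)\\ \pm\mathcal T(C)^\dagger&\mathcal T(P')\end{pmatrix}
$$

are positive semidefinite. Indeed, they are obtained by applying the completely positive map $\mathcal T$ blockwise to $\sum_k\sqrt{s_k}\,(u_k\oplus\pm v_k)(u_k\oplus\pm v_k)^\dagger$. Therefore

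$$
0\le\operatorname{tr}Z_+Z_-=\|\mathcal T(P)\|^2+\|\mathcal T(P')\|^2-2\|\mathcal T(C)\|^2 .
$$

This says $\nu(C)\le\frac12\nu(P)+\frac12\nu(P')$. Both $P$ and $P'$ have eigenvalues $\sqrt{s_k}$, so it suffices to treat $P$.

(ii) *Reduction to diagonal matrices.* Choose orthonormal bases of the two factors in which both partial traces of $P$ are diagonal. This choice does not affect $\nu$. Let $e$ be the diagonal part of $P$ in the product basis. Then $e$ has the same partial traces as $P$, so $\nu(e)=\nu(P)$.

The diagonal of a Hermitian matrix is the image of its eigenvalue vector under a doubly stochastic matrix. By Birkhoff's theorem, $e$ is a convex combination of diagonal matrices whose entries are permutations of the $\sqrt{s_k}$. Each component of $\nu$ is convex. Hence $\nu(P)$ is at most a convex combination of triples $g(x)$, where each array $x$ is a rearrangement of $s$.

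(iii) *Sorting.* Sort each column of $x$ in non-increasing order. The first and third components of $g(x)$ do not change. The second equals $\sum_{j,j'}\sum_i\sqrt{x_{ij}x_{ij'}}$, which does not decrease, by the rearrangement inequality. Now sort each row. For the same reason, no component decreases.

The columns stay sorted. Indeed, if one row dominates another entrywise, its $k$-th largest entry dominates the $k$-th largest entry of the other. Finally, number the cells by decreasing value, breaking ties lexicographically. This numbering is a tableau $T$, and the sorted array is $Ts$. ∎

*Proof of Theorem 1.* Section 3 attains every triple $\sum_Tg(Tz_T)$ in Eq. (8). For the converse, the Choi state of a separable protocol has the form $\omega=\sum_m|\chi_m\rangle\langle\chi_m|$. Here $\chi_m=(A_m\otimes B_m)\psi$, and the $A_m\otimes B_m$ are the Kraus operators of a separable operation. Let $s_m$ be the Schmidt vector of the unnormalized $\chi_m$.

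We first recall the tail bound of [12, 13], with its proof. Fix $l$ and write $\psi=\psi'+\psi''$, where $\psi'$ consists of the first $l-1$ Schmidt terms. By the Eckart–Young theorem, $E_l(s_m)$ is the squared distance from $\chi_m$ to the vectors of Schmidt rank less than $l$. One such vector is $(A_m\otimes B_m)\psi'$. Thus

$$
\sum_mE_l(s_m)\le\sum_m\|(A_m\otimes B_m)\psi''\|^2=\|\psi''\|^2=E_l(\lambda).\tag{10}
$$

Apply Lemma 2 to each $\chi_m$, obtaining probabilities $\theta_{m,T}$, and put $z_T=\sum_m\theta_{m,T}s_m$. These vectors are non-increasing. Their sum $\sum_ms_m$ is a probability vector, and it majorizes $\lambda$ by Eq. (10). So the family is admissible. By Eq. (5),

$$
q(\omega)\le\sum_{m,T}\theta_{m,T}\,g(Ts_m)\le\sum_Tg(Tz_T).\qquad∎
$$

The constraints (6) are linear and $g$ is concave. Maximizing any non-negative combination of the fidelities is therefore a finite convex program.

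**The measurement in Step 2 cannot be omitted.** For the joint entanglement fidelity alone, a deterministic conversion to one pure state is optimal [10]. For two directions this can fail. Take $d_1=2$ and $d_2=3$, and consider $\frac32q_1+q_2-\frac52$, an increasing affine function of the sum of the two entanglement fidelities.

Consider a normalized array with at most three non-zero entries, ordered by a tableau, whose largest entry is $t$. The three cells form a row or a hook. By the Cauchy–Schwarz inequality, the best values in these two cases are

$$
R(t)=\sqrt{8t(1-t)}+1-t,\qquad H(t)=\sqrt{13t(1-t)} .
$$

For $t\ge\frac12$ they are attained when the two smaller entries are in the ratios $1:1$ and $9:4$, respectively. Both functions decrease on $[\frac12,1]$. They cross at the point $t_0\in(\frac12,1)$ where $\sqrt{(1-t_0)/t_0}=\sqrt{13}-\sqrt8$, and there $H'(t_0)>R'(t_0)$.

Let $\lambda=(t_0,\frac{1-t_0}2,\frac{1-t_0}2)$. By Lemma 2 and Eq. (10), any pure state that can be reached with certainty gives at most $R(t_0)$. An equal mixture of the best row for $t_0-\varepsilon$ and the best hook for $t_0+\varepsilon$ is admissible for small $\varepsilon>0$. It gives $R(t_0)+\frac\varepsilon2\,(H'(t_0)-R'(t_0))+O(\varepsilon^2)$, which is larger.

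## 5 Exchange of pure EPR states

For $d_1=d_2=2$, there are two tableaux, and a shared coin can replace the measurement in Step 2. Put $c_i=q_i-1=3F_i-2$, so that $c_i=0$ is the classical limit $F_i=2/3$.

**Corollary 1.** *Let $d_1=d_2=2$. Then $\mathcal Q(\psi)={\downarrow}S$, where $S$ consists of the triples with*

$$
c_1=2\big(\sqrt{y_1y_2}+\sqrt{y_3y_4}\big),\quad
c_2=2\big(\sqrt{y_1y_3}+\sqrt{y_2y_4}\big),\quad
q_{12}=\Big(\sum_k\sqrt{y_k}\Big)^2,\tag{11}
$$

*for $y\succ\lambda$, together with the same triples with $c_1$ and $c_2$ exchanged.*

*Proof.* The listed triples are $g(T_0y)$ and $g(T_1y)$ for the two tableaux $T_0$ and $T_1$, so they are attained. Both regions are compact, convex and closed downwards. It therefore suffices to compare the maxima of $w\cdot q$ for weights $w=(w_1,w_2,w_{12})\ge0$. By symmetry, assume $w_1\ge w_2$.

For non-increasing $z$, the first component of $g(T_0z)$ exceeds the second by $2(\sqrt{z_1}-\sqrt{z_4})(\sqrt{z_2}-\sqrt{z_3})\ge0$. Hence $w\cdot g(T_1z)\le w\cdot g(T_0z)$. Eq. (5) now gives $w\cdot\sum_Tg(Tz_T)\le w\cdot g(T_0y)$. ∎

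Three families of channels can be solved in closed form.

**(a) One pair of qubits.** Here $y_3=y_4=0$ and $y_2\le\lambda_2$. The boundary is the segment $c_1+c_2=2\sqrt{\lambda_1\lambda_2}$ with $c_1,c_2\ge0$. It is optimal to toss a coin and give the whole pair to one direction.

**(b) One maximally entangled pair of qutrits.** Here $y_4=0$, so $c_1^2+c_2^2=4y_1(1-y_1)\le1$. The disc is convex, and the states (7) attain its boundary. The optimal pairs of fidelities are exactly

$$
(3F_1-2)^2+(3F_2-2)^2=1,\qquad F_1,F_2\ge\tfrac23.\tag{12}
$$

The best common fidelity is $(2+1/\sqrt2)/3\approx0.902$. The choice $y=(\frac13,\frac13,\frac13,0)$, which is best for the joint entanglement fidelity, gives only $8/9$. The users gain by first making their channel less entangled.

**(c) Two unbalanced GHZ states.** Replace the GHZ states of [4] by $\cos\theta|000\rangle+\sin\theta|111\rangle$ and $\cos\phi|000\rangle+\sin\phi|111\rangle$, with $0<\theta\le\phi\le\pi/4$. Then the maximum of $c_1+c_2$ is $\sin2\theta+\sin2\phi$, the value at $y=\lambda$.

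To see this, note that $c_1+c_2=2(\sqrt{y_1}+\sqrt{y_4})(\sqrt{y_2}+\sqrt{y_3})$ is concave in $y$. Its gradient at $\lambda$ is

$$
h=(\tan\phi+\tan\theta,\ \cot\phi+\tan\theta,\ \tan\phi+\cot\theta,\ \cot\phi+\cot\theta),
$$

which is non-decreasing. For $y\succ\lambda$, summation by parts gives $h\cdot(y-\lambda)=\sum_{l\ge2}(h_l-h_{l-1})(E_l(y)-E_l(\lambda))\le0$. So $y=\lambda$ is optimal.

**The PPT relaxation cannot give Eq. (12).** Let $\omega$ and $\omega'$ have the weights $(\frac34,\frac18,\frac18,0)$ and $(0,\frac7{32},\frac7{32},\frac9{16})$, spread uniformly over the four joint eigenspaces of $\Phi_2\otimes I$ and $I\otimes\Phi_2$. The order of eigenvalues is $11,10,01,00$. Write $\Gamma$ for the partial transpose on Bob's side.

On the joint eigenspaces $++,+-,-+,--$ of the swaps of the two pairs, $\omega^\Gamma$ and $\omega'^{\,\Gamma}$ are scalar, with total weights

$$
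\big(\tfrac{15}8,-\tfrac12,-\tfrac12,\tfrac18\big)\quad\text{and}\quad\big(\tfrac{15}{32},\tfrac14,\tfrac14,\tfrac1{32}\big).
$$

Thus $-2\omega'^{\,\Gamma}\le\omega^\Gamma\le4\omega'^{\,\Gamma}$. This is the condition for the map $X\mapsto\operatorname{tr}(X\Phi_3)\,\omega+\operatorname{tr}(X(I-\Phi_3))\,\omega'$ to have a PPT Choi operator [18]. Since $q_1(\omega)=q_2(\omega)=7/4$, PPT operations reach $F_1=F_2=11/12$, strictly outside the arc (12).

## 6 Channels with white noise

Let $d_1=d_2=d$, and let the channel be the isotropic state

$$
\rho=p\,\Phi_D+(1-p)\,\sigma_D,\qquad
\sigma_D=\frac{I+D\Phi_D}{D(D+1)},\qquad0\le p\le1.\tag{13}
$$

The state $\sigma_D=\int\varphi\otimes\varphi^T d\varphi$ is separable. Every entangled mixture of $\Phi_D$ with white noise has the form (13).

The users choose integers $1\le r,s\le d$ with $m=rs\le D$, and replace Steps 1 and 2 as follows. Local projections of isotropic states were used earlier by Rains [19].

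**Step 1′.** For $h\in\mathbb Z_D$, let $P_h$ project on the levels $h,\dots,h+m-1$ modulo $D$. Alice measures with the operators $P_h/\sqrt m$ and announces $h$. Bob measures $\{P_h,I-P_h\}$ and announces his result.

**Step 2′.** If Bob finds $P_h$, both users rename the $m$ levels as $|ij\rangle$, with $0\le i<r$ and $0\le j<s$. Otherwise both prepare $|00\rangle$, which gives the triple $(1,1,1)$.

On $\Phi_D$, Bob always finds $P_h$. The result is $\Phi_r\otimes\Phi_s$, with triple $(r,s,rs)$.

On $\sigma_D$, projecting both sides on $P_h$ gives $\frac{m(m+1)}{D(D+1)}\sigma_m$. There are $D$ values of $h$, each with the factor $1/m$. So the users obtain $\sigma_m$ with total probability $(m+1)/(D+1)$. The identity on the $m$ levels of both users has triple $(rs^2,r^2s,m)$, whence $q(\sigma_m)=(\frac{r+s}{m+1},\frac{r+s}{m+1},1)$. Altogether, the protocol attains

$$
v(r,s)=p\,(r,s,rs)+(1-p)\Big(1-\frac{(r-1)(s-1)}{D+1},\ 1-\frac{(r-1)(s-1)}{D+1},\ 1\Big).\tag{14}
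$$

**Theorem 2.** *Let $\rho$ be the state (13).*

1. *If $D$ is a multiple of $d$, or if $D\ge d^2$, put $k=\min\{D/d,d\}$. Then $\mathcal Q(\rho)={\downarrow}\{v(d,1),\,v(1,d),\,v(d,k),\,v(k,d)\}$.*
2. *If $D\le d$, then $\mathcal Q(\rho)={\downarrow}\{v(D,1),\,v(1,D)\}$.*

*Separable operations do not enlarge these regions.*

When $d$ and $D$ are powers of two, one of the two cases always applies.

*Proof.* The listed points are attained above. For the converse, let $\mathcal L$ be a separable operation from the channel to the two pairs. Put $\omega=\mathcal L(\Phi_D)$ and $\tau=\mathcal L(\sigma_D)$, and write $q(\omega)=(a,b,t)$.

Let $S$ be the swap on $\mathbb C^D\otimes\mathbb C^D$. Since $\Phi_D^\Gamma=S/D$, we have $\sigma_D^\Gamma\ge0$ and $(D+1)\sigma_D^\Gamma-2\Phi_D^\Gamma=(I-S)/D\ge0$. The map $\Gamma\circ\mathcal L\circ\Gamma$ is positive, with Kraus operators $A_m\otimes\bar B_m$. Therefore

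$$
\tau^\Gamma\ge0,\qquad(D+1)\,\tau^\Gamma\ge2\,\omega^\Gamma.\tag{15}
$$

Let $S_1$ and $S_2$ be the swaps of the two pairs. For any state $X$ of the pairs, $q(X)=(\operatorname{tr}X^\Gamma S_1,\operatorname{tr}X^\Gamma S_2,\operatorname{tr}X^\Gamma S_1S_2)$. Put $K=(I-S_1)(I-S_2)$. Then $K\ge0$ and $I-S_i\ge K/2$, so Eq. (15) gives $q_{12}(\tau)\le1$ and

$$
1-q_i(\tau)\ \ge\ \tfrac12\operatorname{tr}\tau^\Gamma K\ \ge\ \kappa:=\frac{\max\{0,\,1-a-b+t\}}{D+1},\qquad i=1,2 .
$$

Consequently,

$$
q(\mathcal L(\rho))\le V(a,b,t):=p\,(a,b,t)+(1-p)(1-\kappa,\,1-\kappa,\,1).\tag{16}
$$

Now measure $\{\Phi_d,I-\Phi_d\}$ on both pairs of $\omega$. The four probabilities are non-negative. With $u=t/d$, this says

$$
u\ge0,\qquad a\ge u,\qquad b\ge u,\qquad a+b\le d+u.\tag{17}
$$

In particular, $a,b,u\le d$. By Theorem 1, $(a,b,t)$ is also at most a mixture of triples of normalized arrays supported on the first $\min\{D,d^2\}$ cells of a tableau. The Cauchy–Schwarz inequality gives $t\le D$.

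*Case 1.* We have $u\le k$. Increasing $a$ lowers no component of $V$, so we may assume $a+b=d+u$. By Eq. (17), there is then $\theta\in[0,1]$ with

$$
(a,b,t)=\theta\,(d,u,du)+(1-\theta)(u,d,du),\qquad1-a-b+t=(d-1)(u-1).
$$

If $u<1$, raise $u$ to $1$ with $\theta$ fixed. This keeps $\kappa=0$ and lowers no component of $V$. So we may assume $1\le u\le k$.

Then $V=\theta\,v(d,u)+(1-\theta)\,v(u,d)$, where Eq. (14) is read with real arguments. Since $v(d,u)$ and $v(u,d)$ are affine in $u$, this is a convex combination of the four listed points.

*Case 2.* The first $D$ cells of a tableau lie in the $D\times D$ corner of the array. Each of the arrays above can thus be regarded as a state of two pairs of local dimension $D$, with the same triple. Eq. (17), with $D$ in place of $d$, shows that this triple obeys $q_1,q_2\le D$ and $q_1+q_2\le D+q_{12}/D\le D+1$.

The triple is therefore at most a point of the segment from $(D,1,D)$ to $(1,D,D)$, and so is $(a,b,t)$. Eq. (16) and $\kappa\ge0$ finish the proof. ∎

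Siddiqui and Wilde [7, 8] measure the error of BQT by the normalized diamond distance from the ideal exchange. The next corollary answers their question on isotropic channels.

**Corollary 2.** *For every isotropic channel and every $d$, the least error under LOCC equals the least error under PPT operations. For the state (13) with $D\ge d^2$, this error is $(1-p)(1-1/d^2)$.*

*Proof.* Testing the Choi state against $\Phi_d\otimes\Phi_d$ shows that the error is at least $1-q_{12}/d^2$. Equality holds for standard teleportation, which makes no Pauli error with probability $q_{12}/d^2$.

Let $f=\operatorname{tr}\rho\,\Phi_D$. Rains [20] computed the largest overlap with $\Phi_{d^2}$ that PPT operations can obtain from an isotropic state. It is

- $1/d^2$, if $f\le1/D$;
- $fD/d^2$, if $f>1/D$ and $D\le d^2$;
- $1/d^2+(1-1/d^2)(fD-1)/(D-1)$, if $f>1/D$ and $D\ge d^2$.

The Choi state of a PPT protocol is obtained from $\rho$ by a PPT operation, so these values bound $q_{12}/d^2$. A product state attains the first value, and embedding the channel into the two pairs attains the second. In the third case $p=(fD-1)/(D-1)$, and $v(d,d)$ has $q_{12}/d^2=p+(1-p)/d^2$, which is the stated value. ∎

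We now return to the channel of [4]. Let $|G\rangle$ be the product of two GHZ states, on $a_1b_1b_2$ and on $a_2a_3b_3$, in the qubit labels of that paper.

**Corollary 3.** *Let the channel be $\eta|G\rangle\langle G|+(1-\eta)I/64$ with $0\le\eta\le1$. The largest fidelity with which LOCC can teleport pure EPR states in both directions is*

$$
F^*=\frac23+\max\Big\{0,\ \frac{17\eta-1}{96},\ \frac{9\eta-1}{24}\Big\}.\tag{18}
$$

*For $\eta\ge3/19$ this equals $(5+3\eta)/8$.*

*Proof.* Bob applies a controlled-not from $b_1$ to $b_2$, and Alice applies one from $a_2$ to $a_3$. The state becomes block diagonal in the values of $b_2$ and $a_3$, so measuring these qubits loses nothing. The three blocks other than $00$ are separable. For a separable state, the best triple is $(1,1,1)$, because its partial transpose stays positive.

The block $00$ is

$$
\eta\,\Phi_4+\frac{1-\eta}{64}I=\alpha\,\Phi_4+\beta\,\sigma_4,\qquad
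\alpha=\frac{17\eta-1}{16},\quad\beta=\frac{5(1-\eta)}{16}.
$$

For $\eta\le1/17$, it equals $5\eta\,\sigma_4+(1-17\eta)I/64$ and is separable, so $F^*=2/3$.

For larger $\eta$, apply Theorem 2 to this block with $d=2$ and $D=4$. The contribution of the block to $\frac12(q_1+q_2)-1$ is $\alpha/2$ at $v(2,1)$ and $v(1,2)$, and $\alpha-\beta/5$ at $v(2,2)$. A shared coin equalizes the two directions. Eq. (2) gives $F^*=\frac23+\frac13\max\{\alpha/2,\ \alpha-\beta/5\}$, which is Eq. (18). ∎

## 7 Comparison

On the noise term $I/64$, the protocol of [4] delivers two maximally mixed qubits to each user. Its fidelity on the channel of Corollary 3 is therefore $(1+3\eta)/4$. For $\eta\ge3/19$, the proposed protocol halves the infidelity, and no LOCC protocol does better. Table II lists the other comparisons.

TABLE II. COMPARISON WITH EARLIER RESULTS (SINGLE VALUES ARE THE COMMON FIDELITY FOR EPR INPUTS)

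| Quantum channel | Earlier result | Present result |
|---|---|---|
| Any pure state | Best joint entanglement fidelity, from [9, 10] | Exact region of $(F_1,F_2,F_{12})$ for all $d_1,d_2$ |
| One pair of qubits | $3/4$ for a Bell pair [6] | $(2+\sqrt{\lambda_1\lambda_2})/3$, optimal |
| One pair of qutrits, $\Phi_3$ | $8/9$ with the state that is optimal in [10] | $(2+1/\sqrt2)/3$, optimal |
| Two GHZ states with white noise | $(1+3\eta)/4$ with the protocol of [4] | Eq. (18), optimal |
| Isotropic state | PPT bound on the joint error, attained for some parameters [7, 8] | Bound attained for all parameters; exact region in the cases of Theorem 2 |

Some noiseless special cases also follow from earlier work. For a Bell pair, the optimality of $5/6$ follows from the joint bound $q_{12}\le2$ and Eq. (17). For $\Phi_D$ with $D\le d$, the bound $q_1+q_2\le D+1$ follows from [15, 16].

The inequality of [16] reads $q_1+q_2\le D+q_{12}/D$ for states of Schmidt rank at most $D$. It gives $q_{12}$ a negative weight, which is outside the scope of Theorem 1. For the qutrit channel it yields only the trivial bound $q_1+q_2\le4$, whereas the exact maximum is $2+\sqrt2$.

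## 8 Conclusions

The optimal performance of BQT has been determined for every pure channel and all input dimensions. An optimal protocol reshapes the Schmidt coefficients, arranges them in a tableau selected by one measurement, and then teleports in the standard way. For pure EPR states, the problem reduces to the explicit formula (11). For white noise, the exact region has been found for inputs of $n$ qubits each and any number of Bell pairs, and LOCC attains the PPT bound on the joint error for all isotropic channels.

Some questions remain. The number of tableaux grows quickly with the input dimensions, so Theorem 1 does not give an efficient algorithm for large inputs. Theorem 2 leaves out unequal input dimensions, and channels with $d<D<d^2$ when $d$ does not divide $D$. The smallest such case is a noisy pair of qutrits. Finally, the amount of classical communication has not been minimized.
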